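\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}

\title{On hyperbolic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is known that every flock of the quadratic cone gives rise to a hyperbolic fibration, that is, a partition of $\PG(3,q)$ into two lines and $q-1$ hyperbolic quadrics. Baker, Ebert and Penttila (2005) showed that the fibrations obtained in this way are those which are regular and agree on a line, and no others have been found. We prove that there are no others, for any prime power $q$. The main tool is a formula for the number of common tangents of two disjoint hyperbolic quadrics. It follows that every spread of $\PG(3,q)$ containing $q-1$ pairwise disjoint reguli comes from a flock, and that its translation plane admits a cyclic affine homology group of order $q+1$.
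\end{abstract}

\maketitle

\section{Introduction}

The translation planes of order $q^2$ whose kernel contains $\F_q$ are described by the \emph{spreads} of $\PG(3,q)$, the partitions of its point set into $q^2+1$ lines. A regulus in a spread covers a hyperbolic quadric, and exchanging it for the other ruling of that quadric produces a new spread. A spread has room for at most $q-1$ pairwise disjoint reguli. To study the case of equality, Baker, Dover, Ebert and Wantz \cite{BDEW} introduced \emph{hyperbolic fibrations}: partitions of the points of $\PG(3,q)$ into two lines $\ell_0,\ell_\infty$ and $q-1$ hyperbolic quadrics. A hyperbolic fibration yields $2^{q-1}$ spreads, one for each choice of rulings. The classical example is a pencil of quadrics, and it yields the Andr\'e planes.

A hyperbolic fibration is \emph{regular} if $\ell_0$ and $\ell_\infty$ are polar lines with respect to each of its quadrics. Two quadrics \emph{agree} on a line if their quadratic forms have proportional restrictions to it, and a fibration \emph{agrees on} $\ell_0$ (or $\ell_\infty$) if every two of its quadrics do. Regular fibrations were studied in \cite{BEW}, and Baker, Ebert and Penttila \cite{BEP} showed that the regular fibrations which agree on a line correspond to the flocks of the quadratic cone. Brown, Ebert and Luyckx \cite{BEL} pointed out that every known example has both properties. They proved that a fibration is regular if it agrees on a line, and also if $q$ is even. To our knowledge, it has remained open whether there is a non-regular fibration for odd $q$, and whether a regular fibration must agree on a line. We settle both questions.

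\begin{theorem}\label{main}
For every prime power $q$, every hyperbolic fibration of $\PG(3,q)$ is regular and agrees on one of its two lines.
\end{theorem}

The main case is that of odd $q$, where we count the lines tangent to two quadrics of the fibration. A parity argument, of the kind used by Orr \cite{Orr} for flocks of the elliptic quadric, bounds their number from below. The new observation is that the common tangents of two disjoint hyperbolic quadrics are precisely the lines lying on the members of a certain family of $q+1$ quadrics. This lets us express their number by two character sums, one over the points of $\ell_0$ and one over the planes through $\ell_0$ (Proposition \ref{formula}). The resulting upper bound coincides with the lower bound, and the case of equality gives the theorem.

To describe the fibrations explicitly, take $\F_{q^2}\times\F_{q^2}$ as the vector space underlying $\PG(3,q)$, and write $N(z)=z^{q+1}$. A \emph{normalised $q$-clan} is a set of $q$ quadratic forms on the two-dimensional $\F_q$-space $\F_{q^2}$ which contains the zero form, and in which the difference of any two distinct members is anisotropic. If we write the forms as $aX^2+bXY+cY^2$, the last condition says that the planes $ax_0+bx_1+cx_2+x_3=0$ partition the cone $x_0x_2=x_1^2$, minus its vertex, into conics; in other words, that they form a \emph{flock} \cite{Thas87}.

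\begin{theorem}\label{clans}
A set of $q-1$ hyperbolic quadrics of $\PG(3,q)$ consists of pairwise disjoint quadrics if and only if, in suitable coordinates $(z,w)$, its members have the equations
\[
N(z)=G(w),\qquad G\in\cC\setminus\{0\},
\]
for some normalised $q$-clan $\cC$.
\end{theorem}

Gevaert, Johnson and Thas \cite{GJT} showed that spreads covered by $q$ reguli on a common line, or by $q+1$ reguli on two common lines, correspond to flocks of the quadratic cone and of the hyperbolic quadric respectively. Theorem \ref{clans} is the counterpart for disjoint reguli. We give the consequences for translation planes in Corollary \ref{planes}.

\section{Hyperbolic fibrations as sets of quadratic forms}

\subsection{Using the dual space}

Let $V$ be the vector space underlying $\PG(3,q)$. We use the same symbol for a subspace of $V$ and for the projective subspace it defines. A line is \emph{external} or \emph{tangent} to a quadric if it meets it in exactly $0$ or $1$ points respectively; so the lines contained in a quadric are not counted as tangents. We refer to \cite{Hirschfeld} for the basic properties of quadrics.

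In this subsection $q$ is odd, and $\chi$ is the quadratic character of $\F_q$, with $\chi(0)=0$. We identify a quadratic form with its symmetric matrix. A nonzero binary form $F$ has $1+\chi(-\det F)$ projective zeros, and a nondegenerate form $Q$ on $V$ is hyperbolic if and only if $\det Q$ is a square. The \emph{dual form} $Q^*$ is the form on $V^*$ with matrix $Q^{-1}$. Its zeros are the tangent planes of the quadric of $Q$. For a point $P$ and a plane $\pi$, we write $Q(P)$ and $Q^*(\pi)$ for the values at representative vectors; these are defined up to nonzero squares. The planes through a line $\ell$ form a line $\ell^\circ$ of the dual space. If $\ell$ is external to a hyperbolic quadric, then no plane through $\ell$ is tangent, because a tangent plane contains lines of the quadric.

\begin{lemma}\label{polar}
Let $q$ be odd, and let $R$ be a nondegenerate quadric with form $Q$.
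\begin{enumerate}[(i)]
\item Let $\ell$ be a line not contained in $R$, and put $n=|\ell\cap R|$. Then $\ell$ lies in $n$ tangent planes if $R$ is hyperbolic, and in $2-n$ tangent planes if $R$ is elliptic.
\item Let $R$ be hyperbolic, let $\pi$ be a non-tangent plane, and let $P\in\pi\setminus R$. Then the number of tangent lines through $P$ in $\pi$ is $1+\chi(-Q(P)Q^*(\pi))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number of tangent planes through $\ell$ is $|\ell^\perp\cap R|$. If $\ell$ is tangent, then so is $\ell^\perp$. Otherwise $V=\ell\oplus\ell^\perp$, and the determinants of $Q$ on the two summands have the same character if and only if $R$ is hyperbolic.

(ii) Write $P=\langle x\rangle$ and $\pi=y^\perp$, so that $x\perp y$ and we may take $Q^*(\pi)=Q(y)$. The lines through $P$ in $\pi$ are the lines $\langle x,u\rangle$ with $\langle u\rangle$ a point of $\langle x,y\rangle^\perp$, and such a line is tangent if and only if $Q(u)=0$. As $\det Q$ is a square, the determinant of $Q$ on $\langle x,y\rangle^\perp$ is $Q(x)Q(y)$ up to a nonzero square.
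\end{proof}

Throughout the paper, $\cH$ denotes a hyperbolic fibration with lines $\ell_0,\ell_\infty$ and quadrics $H_1,\dots,H_{q-1}$, and $Q_i$ is a quadratic form defining $H_i$.

\begin{lemma}\label{dual}
Let $q$ be odd. The lines $\ell_0^\circ,\ell_\infty^\circ$ and the quadrics defined by $Q_1^*,\dots,Q_{q-1}^*$ form a hyperbolic fibration $\cH^*$ of the dual space.
\end{lemma}

\begin{proof}
Choose a regulus on each $H_i$. Together with $\ell_0$ and $\ell_\infty$, these reguli form a spread. Every plane contains exactly one line of a spread, and a plane is tangent to $H_i$ if and only if it contains a line of the regulus chosen on $H_i$.
\end{proof}

\subsection{A model for two disjoint quadrics}

The next lemma holds for all $q$. It can also be read off from the classification of pencils of quadrics in \cite{BH}.

\begin{lemma}\label{axis}
Let $H$ and $H'$ be disjoint hyperbolic quadrics with forms $Q$ and $Q'$. Then there is $\lambda\in\F_q^*$ such that the zero set of $Q-\lambda Q'$ is a line $m$. This line is the radical of the polar form of $Q-\lambda Q'$.
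\end{lemma}

\begin{proof}
Since $H\cap H'=\varnothing$, the $q+1$ quadrics of the pencil spanned by $Q$ and $Q'$ partition the $(q+1)(q^2+1)$ points of $\PG(3,q)$. As $|H|>q^2+1$, one of them has fewer than $q^2+1$ points. A quadric of $\PG(3,q)$ is a repeated plane, a plane pair, a cone, a hyperbolic quadric, an elliptic quadric or a line, and only a line has so few points. In that case the form is an anisotropic binary form on $V/m$, and such a form has a nondegenerate polar form.
\end{proof}

For the rest of this subsection $q$ is odd. In the situation of Lemma \ref{axis}, replace $Q'$ by $\lambda Q'$. A point of $m\cap H$ would lie on $H'$, so $m$ is external to $H$. The polar forms of $Q$ and $Q'$ coincide on $m\times V$, so $m$ has the same orthogonal complement $W$ for both. Thus $V=m\oplus W$ and
\begin{equation}\label{standard}
Q(z,w)=F(z)-G(w),\qquad Q'(z,w)=F(z)-G'(w)\qquad(z\in m,\ w\in W).
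\end{equation}
Here $F$ is anisotropic, and so are $G$ and $G'$, since $\det Q$ and $\det Q'$ are squares. The form
\[
D=G'-G
\]
is anisotropic too, because $Q-Q'=D(w)$ vanishes only on $m$. We call $(Q,Q')$ a \emph{standard pair} if it has the shape \eqref{standard} with $F$, $G$, $G'$ and $D$ all anisotropic. Every standard pair defines two disjoint hyperbolic quadrics.

Fix a standard pair, with quadrics $H$ and $H'$. Let $\cI(G,G')$ be the set of quadratic forms $\Phi$ on $W$ such that $\Phi-G$ and $G'-\Phi$ both have rank one. For such a $\Phi$, let $R_\Phi$ be the quadric $F(z)=\Phi(w)$. We call the $R_\Phi$ the \emph{inscribed quadrics} of the pair. Write $D(\cdot,\cdot)$ for the symmetric bilinear form with $D(w,w)=D(w)$, and for a point $\langle s\rangle$ of $W$ put
\[
D_s(w)=D(s,w)^2/D(s).
\]

\begin{lemma}\label{inscribed}
\leavevmode
\begin{enumerate}[(i)]
\item The map $\langle s\rangle\mapsto G+D_s$ is a bijection from the $q+1$ points of $W$ to $\cI(G,G')$.
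\item Every inscribed quadric is nondegenerate.
\item A line is tangent to both $H$ and $H'$ if and only if it is contained in $R_\Phi$ for some $\Phi\in\cI(G,G')$, and then $\Phi$ is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $s,s'$ is a $D$-orthogonal basis of $W$, then $D=D_s+D_{s'}$, and so $G+D_s=G'-D_{s'}$ lies in $\cI(G,G')$. The form $D_s$ determines its kernel $s^\perp$, and hence $\langle s\rangle$. Conversely, let $\Phi-G=aL^2$ and $G'-\Phi=bM^2$, where $L,M$ are linear forms. Then $D=aL^2+bM^2$, so $L$ and $M$ are independent. If $s$ spans the kernel of $M$, then $D_s=aL^2$.

(ii) Keep this notation, and suppose that $\Phi=cK^2$ for a linear form $K$ and some $c\in\F_q$. The three forms
\[
G=cK^2-aL^2,\qquad G'=cK^2+bM^2,\qquad D=aL^2+bM^2
\]
are anisotropic, so $ca$, $-cb$ and $-ab$ are nonsquares. But their product is $(abc)^2$, a contradiction.

(iii) For $\Phi=G+D_s=G'-D_{s'}$, the quadric $R_\Phi$ is defined by the form
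\begin{equation}\label{twoforms}
Q-D_s=Q'+D_{s'},
\end{equation}
where forms on $W$ are regarded as forms on $V$ by projection. On a line $g\subseteq R_\Phi$, the forms $Q$ and $Q'$ therefore have rank at most one, and so each has a zero on $g$. Neither vanishes on all of $g$, since $H\cap H'=\varnothing$. Hence $g$ is tangent to both quadrics.

Conversely, let $g$ be a common tangent, say $Q|_g=aL^2$ and $Q'|_g=-bM^2$. The two points of contact are distinct, so $L$ and $M$ are independent and $D|_g=aL^2+bM^2$ has rank two. Thus the projection maps $g$ bijectively onto $W$. By the proof of (i), there is exactly one $\langle s\rangle$ with $D_s|_g=aL^2=Q|_g$. By \eqref{twoforms}, this equation says that $g\subseteq R_{G+D_s}$.
\end{proof}

The sign argument in (ii) is the familiar one from the theory of BLT-sets \cite{BLT}.

\begin{lemma}\label{incidences}
\leavevmode
\begin{enumerate}[(i)]
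\item A point $P\notin H\cup H'$ lies on exactly $1-\chi(Q(P)Q'(P))$ inscribed quadrics.
\item A plane $\pi$ that is tangent to neither $H$ nor $H'$ is tangent to exactly $1-\chi(Q^*(\pi)Q'^*(\pi))$ inscribed quadrics.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P=\langle x\rangle$ with $x=(z,w)$. If $w=0$, then $P$ lies on no inscribed quadric and $Q(x)Q'(x)=F(z)^2$, as required. If $w\ne0$, extend $w$ to a $D$-orthogonal basis $w,w'$ of $W$, and write $s=\alpha w+\beta w'$. By \eqref{twoforms}, $P$ lies on $R_{G+D_s}$ if and only if $Q(x)D(s)=D(s,w)^2$, that is,
\[
Q(x)\bigl(\alpha^2D(w)+\beta^2D(w')\bigr)=\alpha^2D(w)^2.
\]
Since $Q(x)-D(w)=Q'(x)$, this becomes
\[
\alpha^2D(w)Q'(x)+\beta^2D(w')Q(x)=0.
\]
As $D$ is anisotropic, $-D(w)D(w')$ is a nonsquare. So there are $1-\chi(Q(x)Q'(x))$ solutions $(\alpha:\beta)$.

(ii) The dual forms have the shape \eqref{standard}, with the matrices $F^{-1}$, $G^{-1}$ and $G'^{-1}$, which are anisotropic. Moreover $G'^{-1}-G^{-1}=-G'^{-1}DG^{-1}$ has determinant $\det D/(\det G\det G')$, and $\det G\det G'$ is a square. So this difference is anisotropic, and $(Q^*,Q'^*)$ is a standard pair. Each $\Phi\in\cI(G,G')$ is invertible by Lemma \ref{inscribed}(ii), and
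\[
\Phi^{-1}-G^{-1}=-\Phi^{-1}(\Phi-G)G^{-1},\qquad
G'^{-1}-\Phi^{-1}=-G'^{-1}(G'-\Phi)\Phi^{-1}
\]
have rank one. Hence $\Phi\mapsto\Phi^{-1}$ maps $\cI(G,G')$ injectively into $\cI(G^{-1},G'^{-1})$, and both sets have $q+1$ elements. The inscribed quadrics of $(Q^*,Q'^*)$ are therefore the duals of those of $(Q,Q')$, and we apply (i) in the dual space.
\end{proof}

For a line $\ell$ external to both $H$ and $H'$, define
\begin{equation}\label{sums}
A=\sum_{P\in\ell}\chi\bigl(Q(P)Q'(P)\bigr),\qquad
A^*=\sum_{\pi\supset\ell}\chi\bigl(Q^*(\pi)Q'^*(\pi)\bigr).
\end{equation}
Each sum has $q+1$ terms, all equal to $\pm1$.

\begin{prop}[The Tangent Formula]\label{formula}
Let $(Q,Q')$ be a standard pair, and let $\ell$ be a line external to both $H$ and $H'$. Suppose that $H$ and $H'$ have $T$ common tangent lines, of which $\mu$ meet $\ell$. Then
\[
T=(q+1)(\mu+A+A^*).
\]
\end{prop}

\begin{proof}
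Suppose that $h$ of the inscribed quadrics are hyperbolic, so that the other $q+1-h$ are elliptic. A hyperbolic quadric contains $2(q+1)$ lines, two through each of its points, and an elliptic quadric contains none. The line $\ell$ is not tangent to $H$, so it is not contained in any $R_\Phi$. Put $n_\Phi=|\ell\cap R_\Phi|$, and let $n^*_\Phi$ be the number of tangent planes of $R_\Phi$ through $\ell$. By Lemma \ref{inscribed}(iii),
\[
T=2(q+1)h\qquad\text{and}\qquad \mu=\sum_{R_\Phi\text{ hyperbolic}}2n_\Phi .
\]
Lemma \ref{polar}(i) now gives
\[
\sum_\Phi(n_\Phi+n^*_\Phi)=\mu+2(q+1-h).
\]
On the other hand, Lemma \ref{incidences} gives $\sum_\Phi n_\Phi=q+1-A$ and $\sum_\Phi n^*_\Phi=q+1-A^*$. Therefore $2h=\mu+A+A^*$.
\end{proof}

Multiplying $Q$ or $Q'$ by a scalar $c\neq 0$ multiplies both $A$ and $A^*$ by $\chi(c)$. So the product $AA^*$ depends only on $H$, $H'$ and $\ell$, and we need not normalise the forms in the next statement.

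\begin{cor}\label{inequality}
Let $q$ be odd, and let $H$ and $H'$ be disjoint hyperbolic quadrics with $T$ common tangent lines. Let $\ell$ be a line which is external to both and meets none of the common tangents. Then
\[
T\le(q+1)^2+AA^*.
\]
If equality holds, then $H$ and $H'$ agree on $\ell$, or their duals agree on $\ell^\circ$.
\end{cor}

\begin{proof}
Scale the forms so that they are a standard pair. Proposition \ref{formula} with $\mu=0$ gives
\[
T=(q+1)^2+AA^*-(q+1-A)(q+1-A^*),
\]
and both factors of the last term are nonnegative. So the inequality holds, and equality forces $A=q+1$ or $A^*=q+1$.

Suppose that $A=q+1$. Then $Q/Q'$ maps the $q+1$ points of $\ell$ to the $(q-1)/2$ nonzero squares, so it takes some value $c$ at least three times. The binary form $(Q-cQ')|_\ell$ then has three zeros, and so it vanishes. If $A^*=q+1$, the same argument applies to $Q^*$ and $Q'^*$ on $\ell^\circ$.
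\end{proof}

\subsection{Two results of Brown, Ebert and Luyckx}

We include short proofs of the two results of \cite{BEL} mentioned in the introduction. The first rests on the theorem that every flock of an elliptic quadric of $\PG(3,q)$ is linear, which is due to Orr \cite{Orr} for odd $q$ and to Thas \cite{Thas73} for even $q$; see also \cite{FT}. We state it in the Miquelian inversive plane on $\F_{q^2}\cup\{\infty\}$, with $0$ and $\infty$ as the two points not covered by the flock.

\begin{theorem}[Orr, Thas]\label{orrthas}
If $q-1$ circles $\{z:N(z-c_i)=\rho_i\}$, with $c_i\in\F_{q^2}$ and $\rho_i\in\F_q^*$, partition $\F_{q^2}^*$, then $c_i=0$ for all $i$.
\end{theorem}

\begin{prop}[\cite{BEL}]\label{agreeregular}
A hyperbolic fibration that agrees on one of its lines is regular.
\end{prop}

\begin{proof}
Suppose that $\cH$ agrees on $\ell_0$. Every anisotropic binary form is equivalent to $N$. So we may scale the $Q_i$ and identify $V$ with $\F_{q^2}\times\F_{q^2}$ in such a way that $\ell_0$ is $w=0$, $\ell_\infty$ is $z=0$, and $Q_i(z,0)=N(z)$ for all $i$. Completing the norm gives
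\[
Q_i(z,w)=N(z-c_i(w))-G_i(w),
\]
where $c_i$ is $\F_q$-linear and $G_i$ is a quadratic form. Fix $w\ne0$. The points $\langle(z,w)\rangle$, $z\in\F_{q^2}$, are the points off $\ell_0$ of a plane through $\ell_0$. This plane meets each $H_i$ in a conic, so $G_i(w)\ne0$, and it meets $\ell_\infty$ in the point with $z=0$. Thus the circles $N(z-c_i(w))=G_i(w)$ partition $\F_{q^2}^*$. By Theorem \ref{orrthas}, $c_i(w)=0$ for all $i$. Hence $\ell_\infty$ is the polar line of $\ell_0$ for every $Q_i$.
\end{proof}

\begin{prop}[\cite{BEL}]\label{evenregular}
If $q$ is even, then every hyperbolic fibration is regular.
\end{prop}

\begin{proof}
Let $g$ be a line meeting both $\ell_0$ and $\ell_\infty$, and let $P$ be a point of $g$ on neither of them. Since $q$ is even, a line through $P$ meets $H_i$ in an odd number of points if and only if it lies in the polar plane $\pi_i$ of $P$ with respect to $H_i$. Every line has an odd number of points, so it meets some member of $\cH$ in an odd number of points. Therefore the planes
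\[
\langle P,\ell_0\rangle,\quad\langle P,\ell_\infty\rangle,\quad\pi_1,\ \dots,\ \pi_{q-1}
\]
cover all lines through $P$.

In the quotient plane at $P$, they become $q+1$ lines covering all points, and the first two meet in the point $g$. If one of the others missed this point, then at most $(2q+1)+(q-1)+(q-2)q=q^2+q$ points would be covered. So $g\subseteq\pi_i$ for all $i$, which means that $g$ is totally isotropic for the alternating polar form of $Q_i$. As $g$ was arbitrary, $\ell_0$ and $\ell_\infty$ are orthogonal for this form.
\end{proof}

Combining this with Lemma \ref{axis} gives the step that we need for even $q$.

\begin{cor}\label{evenpairs}
If $q$ is even, then any two quadrics of $\cH$ agree on $\ell_0$ or on $\ell_\infty$.
\end{cor}

\begin{proof}
Let $i\ne j$, and let $Q_i-\lambda Q_j$ and $m$ be as in Lemma \ref{axis}. By Proposition \ref{evenregular}, the polar form of $Q_i-\lambda Q_j$ is the orthogonal sum of an alternating form on $\ell_0$ and an alternating form on $\ell_\infty$. Each of these is zero or nondegenerate, so the two-dimensional radical $m$ is $\ell_0$ or $\ell_\infty$. Finally, $Q_i=\lambda Q_j$ on $m$.
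\end{proof}

\section{Hyperbolic fibrations as flocks}

We first find the analogue of Corollary \ref{evenpairs} for odd $q$. For $i\ne j$, let $T_{ij}$ be the number of common tangent lines of $H_i$ and $H_j$. For all $i$ and $j$, let $A_{ij}$ and $A^*_{ij}$ be the sums \eqref{sums} for the forms $Q_i,Q_j$ and the line $\ell_0$. In particular $A_{ii}=A^*_{ii}=q+1$.

\begin{lemma}\label{tangents}
Let $q$ be odd. A line meeting exactly one of $\ell_0$ and $\ell_\infty$, and distinct from both, is tangent to exactly one $H_i$. A line meeting both is tangent to none.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the lines in a plane $\pi$ through $\ell_0$. Let $O=\pi\cap\ell_\infty$. The $q-1$ conics $\pi\cap H_i$ partition $\pi\setminus(\ell_0\cup\{O\})$. There are $q^2-1$ lines in $\pi$ that are distinct from $\ell_0$ and miss $O$. Each of them has $q$ points covered by the conics, and $q$ is odd, so each is tangent to at least one conic. Counted with multiplicity, the conics have only $(q-1)(q+1)$ tangent lines. So each of these lines is tangent to exactly one conic, and no other line of $\pi$ is tangent to any.
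\end{proof}

\begin{lemma}\label{lower}
Let $q$ be odd. For every $i$,
\[
\sum_{j\ne i}T_{ij}\ge(q-3)(q+1)^2.
\]
\end{lemma}

\begin{proof}
Each of the $(q+1)^2$ points of $H_i$ lies on $q-1$ tangent lines. Each of the $q+1$ planes through $\ell_0$ contains $q+1$ tangent lines of $H_i$, so $(q+1)^2$ tangent lines meet $\ell_0$. The same number meet $\ell_\infty$, and none meets both. This leaves $(q-3)(q+1)^2$ tangent lines of $H_i$ that are skew to $\ell_0$ and $\ell_\infty$.

Let $g$ be one of them. Its $q$ points off $H_i$ are partitioned by the quadrics $H_j$, $j\ne i$. None of these contains $g$, so each meets $g$ in at most two points. As $q$ is odd, at least one of them is tangent to $g$.
\end{proof}

\begin{lemma}\label{orthogonality}
Let $q$ be odd. For every $i$,
\[
\sum_{j\ne i}A_{ij}A^*_{ij}=-(q+1)^2.
\]
\end{lemma}

\begin{proof}
Let $P$ be a point of $\ell_0$ and $\pi$ a plane through $\ell_0$. Of the $q+1$ lines through $P$ in $\pi$, one is $\ell_0$ and one meets $\ell_\infty$. These two are tangent to no $H_j$, and by Lemma \ref{tangents} each of the other $q-1$ is tangent to exactly one. By Lemma \ref{polar}(ii),
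\[
\sum_{j=1}^{q-1}\Bigl(1+\chi\bigl(-Q_j(P)Q_j^*(\pi)\bigr)\Bigr)=q-1,
\]
and hence
\[
\sum_{j=1}^{q-1}\chi\bigl(Q_j(P)Q_j^*(\pi)\bigr)=0.
\]
Multiply by $\chi(Q_i(P)Q_i^*(\pi))$ and sum over all $P$ and $\pi$. This gives $\sum_{j=1}^{q-1}A_{ij}A^*_{ij}=0$, and the term with $j=i$ is $(q+1)^2$.
\end{proof}

\begin{prop}\label{oddpairs}
Let $q$ be odd and $i\ne j$. Then $H_i$ and $H_j$ agree on $\ell_0$, or their duals agree on $\ell_0^\circ$.
\end{prop}

\begin{proof}
Fix $i$. For $j\ne i$, no common tangent of $H_i$ and $H_j$ meets $\ell_0$, by Lemma \ref{tangents}. So Corollary \ref{inequality} applies with $\ell=\ell_0$. Together with Lemmas \ref{lower} and \ref{orthogonality}, it gives
\begin{align*}
(q-3)(q+1)^2\le\sum_{j\ne i}T_{ij}
&\le\sum_{j\ne i}\bigl((q+1)^2+A_{ij}A^*_{ij}\bigr)\\
&=(q-2)(q+1)^2-(q+1)^2=(q-3)(q+1)^2.
\end{align*}
Thus equality holds in Corollary \ref{inequality} for every $j\ne i$.
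\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
If any two elements of a set are related by one of two equivalence relations $\sim$ and $\approx$, then one of these relations has a single class. Indeed, suppose that $i\not\sim j$, so that $i\approx j$. Any $k$ satisfies $k\not\sim i$ or $k\not\sim j$, and so it lies in the $\approx$-class of $i$ and $j$. We apply this to proportionality of the restrictions of forms to a line.

If $q$ is even, then $\cH$ is regular by Proposition \ref{evenregular}, and it agrees on $\ell_0$ or on $\ell_\infty$ by Corollary \ref{evenpairs}.

Let $q$ be odd. By Proposition \ref{oddpairs}, either $\cH$ agrees on $\ell_0$, or the fibration $\cH^*$ of Lemma \ref{dual} agrees on $\ell_0^\circ$. In the first case $\cH$ is regular by Proposition \ref{agreeregular}. In the second case, the same proposition shows that $\cH^*$ is regular. Then the matrices $Q_i^{-1}$ are block diagonal with respect to $V^*=\ell_0^\circ\oplus\ell_\infty^\circ$, and their blocks on $\ell_0^\circ$ are proportional. Since $\ell_0^\circ$ is the dual space of the summand $\ell_\infty$ of $V$, the matrices $Q_i$ are block diagonal with respect to $V=\ell_\infty\oplus\ell_0$, and their blocks on $\ell_\infty$ are proportional. So $\cH$ is regular and agrees on $\ell_\infty$.
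\end{proof}

The passage from Theorem \ref{main} to $q$-clans is the correspondence of \cite{BEP}. We repeat the short argument in our coordinates.

\begin{proof}[Proof of Theorem \ref{clans}]
Let $H_1,\dots,H_{q-1}$ be pairwise disjoint hyperbolic quadrics. Choosing a regulus on each gives a partial spread of $q^2-1$ lines. By a theorem of Mesner \cite{Mesner}, a partial spread of $\PG(3,q)$ with more than $q^2-\sqrt q$ lines is contained in a spread. So the uncovered points form two lines, and we have a hyperbolic fibration. By Theorem \ref{main}, it is regular, and we may name its lines so that it agrees on $\ell_0$. As in the proof of Proposition \ref{agreeregular}, we may then write
\[
Q_i(z,w)=N(z)-G_i(w).
\]
Each $G_i$ is anisotropic, because $\ell_\infty$ is external to $H_i$. If $G_i(w)=G_j(w)$ for some $i\ne j$ and $w\ne0$, then any $z$ with $N(z)=G_i(w)$ gives a point of $H_i\cap H_j$; such a $z$ exists since $N$ maps onto $\F_q$. Hence $\{0,G_1,\dots,G_{q-1}\}$ is a normalised $q$-clan.

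Conversely, if $G$ and $G'$ are distinct members of a $q$-clan, then $N(z)=G(w)=G'(w)$ forces $w=0$ and then $z=0$. So the corresponding quadrics are disjoint.
\end{proof}

\section{Consequences for translation planes}

Johnson \cite{Johnson} showed that the translation planes with spread in $\PG(3,q)$ admitting a cyclic affine homology group of order $q+1$ are equivalent to the flocks of the quadratic cone. By Theorem \ref{clans}, such a group is already forced by the presence of $q-1$ disjoint reguli.

\begin{cor}\label{planes}
Let $\mathcal S$ be a spread of $\PG(3,q)$ containing $q-1$ pairwise disjoint reguli. Then, in suitable coordinates, $\mathcal S$ consists of the lines $z=0$ and $w=0$ and the lines
\[
z=\zeta\,\alpha_G(w)\qquad\bigl(G\in\cC\setminus\{0\},\ \zeta^{q+1}=1\bigr),
\]
where $\cC$ is a normalised $q$-clan and each $\alpha_G$ is an $\F_q$-linear bijection of $\F_{q^2}$ with $N(\alpha_G(w))=G(w)$. The translation plane of $\mathcal S$ admits a cyclic affine homology group of order $q+1$.
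\end{cor}

\begin{proof}
The reguli cover $q-1$ pairwise disjoint hyperbolic quadrics, so Theorem \ref{clans} applies. For $w\neq0$, the $q$ values $G(w)$, $G\in\cC$, exhaust $\F_q$. So the uncovered points are those of the lines $z=0$ and $w=0$, and these are the two remaining lines of $\mathcal S$.

For $G\in\cC\setminus\{0\}$, choose a linear bijection $\alpha$ with $G(w)=N(\alpha(w))$. The two reguli of the quadric $N(z)=G(w)$ are
\[
\{z=\zeta\alpha(w):\zeta^{q+1}=1\}\qquad\text{and}\qquad\{z=\zeta\alpha(w)^q:\zeta^{q+1}=1\}.
\]
We take $\alpha_G$ to be $\alpha$ or $\alpha^q$, according to which of them lies in $\mathcal S$. The maps $(z,w)\mapsto(\zeta z,w)$ with $\zeta^{q+1}=1$ preserve $\mathcal S$, fix the component $z=0$ pointwise, and leave the component $w=0$ invariant. They form the required group.
\end{proof}

In particular, the hyperbolic fibrations of $\PG(3,q)$ are known whenever the flocks of the quadratic cone are. This is the case, for example, for $q\le29$ \cite{LP} and for $q=32$ \cite{BOPPR}.

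\begin{thebibliography}{99}

\bibitem{BLT}
L.~Bader, G.~Lunardon and J.~A. Thas,
Derivation of flocks of quadratic cones,
\emph{Forum Math.} 2 (1990), 163--174.

\bibitem{BDEW}
R.~D. Baker, J.~M. Dover, G.~L. Ebert and K.~L. Wantz,
Hyperbolic fibrations of $\PG(3,q)$,
\emph{European J. Combin.} 20 (1999), 1--16.

\bibitem{BEP}
R.~D. Baker, G.~L. Ebert and T.~Penttila,
Hyperbolic fibrations and $q$-clans,
\emph{Des. Codes Cryptogr.} 34 (2005), 295--305.

\bibitem{BEW}
R.~D. Baker, G.~L. Ebert and K.~L. Wantz,
Regular hyperbolic fibrations,
\emph{Adv. Geom.} 1 (2001), 119--144.

\bibitem{BEL}
M.~R. Brown, G.~L. Ebert and D.~Luyckx,
On the geometry of regular hyperbolic fibrations,
\emph{European J. Combin.} 28 (2007), 1626--1636.

\bibitem{BOPPR}
M.~R. Brown, C.~M. O'Keefe, S.~E. Payne, T.~Penttila and G.~F. Royle,
The classification of spreads of $T_2(\mathcal O)$ and $\alpha$-flocks over small fields,
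\emph{Innov. Incidence Geom.} 6/7 (2008), 111--126.

\bibitem{BH}
A.~A. Bruen and J.~W.~P. Hirschfeld,
Intersections in projective space II: pencils of quadrics,
\emph{European J. Combin.} 9 (1988), 255--270.

\bibitem{FT}
J.~C. Fisher and J.~A. Thas,
Flocks in $\PG(3,q)$,
\emph{Math. Z.} 169 (1979), 1--11.

\bibitem{GJT}
H.~Gevaert, N.~L. Johnson and J.~A. Thas,
Spreads covered by reguli,
\emph{Simon Stevin} 62 (1988), 51--62.

\bibitem{Hirschfeld}
J.~W.~P. Hirschfeld,
\emph{Finite Projective Spaces of Three Dimensions},
Oxford University Press, 1985.

\bibitem{Johnson}
N.~L. Johnson,
Homology groups of translation planes and flocks of quadratic cones, I. The structure,
\emph{Bull. Belg. Math. Soc. Simon Stevin} 12 (2006), 827--844.

\bibitem{LP}
M.~Law and T.~Penttila,
Classification of flocks of the quadratic cone over fields of order at most $29$,
\emph{Adv. Geom.}, Special Issue (2003), S232--S244.

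\bibitem{Mesner}
D.~M. Mesner,
Sets of disjoint lines in $\PG(3,q)$,
\emph{Canad. J. Math.} 19 (1967), 273--280.

\bibitem{Orr}
W.~F. Orr,
\emph{The Miquelian inversive plane $\mathrm{IP}(q)$ and the associated projective planes},
Ph.D. thesis, University of Wisconsin, 1973.

\bibitem{Thas73}
J.~A. Thas,
Flocks of finite egglike inversive planes,
in \emph{Finite Geometric Structures and their Applications}, Cremonese, Rome, 1973, 189--191.

\bibitem{Thas87}
J.~A. Thas,
Generalized quadrangles and flocks of cones,
\emph{European J. Combin.} 8 (1987), 441--452.

\end{thebibliography}

\end{document}
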